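\documentclass[a4paper,11pt,headings=small,abstract,numbers=endperiod]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setkomafont{sectioning}{\normalcolor\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
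\newcommand{\bb}{\bar b}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\Large Fast rates for data-driven optimal stopping:\\ A proof without peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen, Dexheimer and Strauch showed that, under a margin condition with exponent $\beta$, the optimal stopping barrier of an unknown ergodic diffusion can be learned from a path of length $T$ with simple regret of order $T^{-1/(2-2\beta)}$ if $\beta<1$, and with exponentially small regret if $\beta\ge1$. We give a short, self-contained proof of their non-asymptotic bound on all moments of the regret, for the same estimator and under the same assumptions. A single weighted application of H\"older's inequality turns pointwise estimation bounds into the fast rate, so that neither localised suprema nor peeling are needed. As a complement, we prove a matching lower bound for $\beta<1$ over the margin class itself, rather than over an enlargement of it.
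\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 93E35; secondary 60J60, 62M05\\
\textit{key words:} Optimal stopping, simple regret, margin condition, ergodic diffusion.}

\section{Introduction}\label{sec:intro}
A model-based learning method first estimates the dynamics of a system and then acts as if the estimate were correct. The resulting loss can be much smaller than the estimation error, because only comparisons between nearly optimal actions matter. For the repeated stopping of a scalar diffusion, this effect was quantified by Christensen, Dexheimer and Strauch \cite{CDS}. Our purpose is to give an elementary proof of their main theorem.

Fix $\mathbf C\ge1$ and $A,\gamma>0$, and let $\Sigma$ be the set of locally Lipschitz functions $b\colon\R\to\R$ with
\[
|b(x)|\le\mathbf C(1+|x|)\quad\text{for all }x,\qquad b(x)\sgn(x)\le-\gamma\quad\text{for }|x|>A.
\]
For $b\in\Sigma$, the diffusion $\dd X_t=b(X_t)\dd t+\dd W_t$ has the invariant density $\rho_b(x)=\rho_b(0)\exp(2\int_0^xb)$, with distribution function $F_b$. Under $\Pro_b$, the process is stationary. The mean time it needs to travel from $0$ to $x>0$ is
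\[
\xi_b(x)=2\int_0^x\frac{F_b(y)}{\rho_b(y)}\dd y .
\]
An agent who collects $g(x)$ whenever the barrier $x$ is reached, and then restarts the process at $0$, earns $g(x)/\xi_b(x)$ per unit of time in the long run. The best such rate is
\[
\Phi_b(g)\coloneqq\sup_{x>0}\frac{g}{\xi_b}(x);
\]
see \cite{CS} for the underlying control problem. Given $0<y_1<\zeta$ and $M>0$, put $J\coloneqq[y_1,\zeta]$. The class $\cG$ of payoffs consists of the continuous functions $g\colon(0,\infty)\to\R$ such that $g(0+)<0$, $\inf\{y:g(y)>0\}=y_1$, $|g|\le M$ on $J$, and
\begin{equation}\label{eq:G}
\frac{g}{\xi_b}(y)\le\sup_{0<z\le\zeta}\frac{g}{\xi_b}(z)\qquad\text{for all }y>0\text{ and all }b\in\Sigma.
\end{equation}

\paragraph{The pure exploration problem}
The agent knows $g$ but not $b$, observes the uncontrolled path $(X_s)_{0\le s\le T}$, and recommends a barrier $\hat y_T$. The recommendation is judged by its \emph{simple regret}
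\[
R_T\coloneqq\Phi_b(g)-\frac{g}{\xi_b}(\hat y_T).
\]
Christensen and Strauch \cite{CS} obtained the rate $T^{-1/2}$ with a plug-in rule. The faster rates of \cite{CDS} rest on the following margin condition, in which $\Delta_0\in(0,1)$, $n\in\mathbb N$ and $\eta,\beta>0$.

\begin{assump}\label{ass:margin}
The function $f\colon(0,\infty)\to\R$ has global maximisers $x_1,\dots,x_n$, not necessarily distinct, such that for all $x>0$ and $0<\Delta\le\Delta_0$,
\[
\sup f-f(x)\le\Delta\quad\Longrightarrow\quad\min_{i\le n}|x-x_i|<\tfrac12\eta\Delta^\beta .
\]
\end{assump}

We write $\cG_b(\beta)$ for the set of $g\in\cG$ for which $g/\xi_b$ satisfies Assumption~\ref{ass:margin}.

\paragraph{Main findings}
For the estimator of \cite{CDS}, we prove in Theorem~\ref{thm:upper} that
\[
\sup_{b\in\Sigma}\sup_{g\in\cG_b(\beta)}\E_b\big[R_T^p\big]\le\left(\frac{C_1^2\,p}{(1-\alpha)T}\right)^{\frac{p}{2-2\alpha}}
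\]
for all $T>0$, $p\ge1$ and $\alpha\in(0,1)$ with $\alpha\le\beta$. This gives all assertions of \cite[Theorem~2.3]{CDS}, including the exponential rate for $\beta\ge1$.

The proof in \cite{CDS}, which is the only one we know of, starts from pointwise bounds for estimators of $\rho_b$ and $F_b$. It derives from them a global regret bound and, by a long computation, moment bounds for suprema over sets of nearly optimal barriers (Lemma~2.2 there). These are then combined by peeling over dyadic shells. We keep only the pointwise bounds. If $I$ is the interval between $\hat y_T$ and the nearest maximiser, and $\Lambda$ is the error in estimating $\log\xi_b$, then on every path
\begin{equation}\label{eq:idea}
|I|\lesssim R_T^\alpha\qquad\text{and}\qquad R_T\lesssim\int_I|\Lambda'(x)|\dd x .
\end{equation}
The one obstacle is that $I$ is random. After H\"older's inequality, its indicator can be replaced by a deterministic weight, at the price of a power of $R_T$ that is absorbed on the left-hand side. Taking expectations then finishes the proof.

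Several ingredients are well known. Playing the defining inequality of a maximiser against a growth condition is standard in M-estimation \cite{vdG}, and weights that are cut off at a critical scale are familiar from \cite{MN}, where they are used together with peeling. Audibert and Tsybakov \cite{AT} showed that pointwise deviation bounds suffice for fast rates in plug-in classification. Recently, Wang, Blanchet and Glynn \cite[Theorem~1]{WBG} obtained the same exponent for greedy policies in discrete time, assuming moment bounds on a Lipschitz (more generally, H\"older) seminorm of the estimation error. In \eqref{eq:idea}, this would mean controlling $\sup|\Lambda'|$. That leads to sup-norm estimation of $\rho_b$, a problem treated in \cite{AS} by generic chaining. The weighted H\"older step avoids this problem.

\paragraph{Outline of the paper}
Section~\ref{sec:point} establishes the pointwise bounds, and Section~\ref{sec:margin} proves the main theorem. Section~\ref{sec:lower} adds the lower bound, and Section~\ref{sec:final} has some final comments. Appendix~\ref{app} settles a boundary issue and constructs the hypotheses for the lower bound.

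\section{Upper bounds on the simple regret}\label{sec:upper}
We first recall the estimator. Let $K$ be a bounded measurable kernel with compact support and $\int K=1$, let $K_T(x)\coloneqq\sqrt T K(\sqrt Tx)$, and set
\[
\hat\rho_T(x)\coloneqq\frac1T\int_0^TK_T(x-X_s)\dd s,\qquad
\hat F_T(x)\coloneqq\frac1T\int_0^T\1_{(-\infty,x)}(X_s)\dd s.
\]
As in \cite{CDS}, fix $a,M_1>0$ such that $\rho_b\ge a$ on $[0,\zeta]$ and $\xi_b\ge M_1$ on $J$ for all $b\in\Sigma$. Define
\[
\hat\xi_T(x)\coloneqq\left(2\int_0^x\frac{\hat F_T(y)}{\hat\rho_T(y)\vee a}\dd y\right)\vee\frac{M_1}2,
\qquad
\hat y_T\in\operatorname*{arg\,max}_{x\in J}\frac{g}{\hat\xi_T}(x),
\]
with any measurable choice of the maximiser.

In this section, $\|\cdot\|_m$ is the norm of $L^m(\Pro_b)$. The letter $c$ denotes constants that may change from line to line and depend only on $\mathbf C,A,\gamma,\zeta,K,a,M_1$. Within proofs, we drop the subscripts $b$ and $T$ where no confusion can arise.

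\subsection{Pointwise analysis of the estimators}\label{sec:point}
We use two textbook facts. First, It\^o's formula holds for functions with a locally absolutely continuous derivative \cite[Problem~3.7.3]{KS}. Second, a continuous local martingale $N$ with $N_0=0$ and $\langle N\rangle_T\le v$ satisfies $\Pro(|N_T|>t)\le2\e^{-t^2/(2v)}$ \cite[Exercise~IV.3.16]{RY}, so that $\|N_T\|_m\le c\sqrt{mv}$ for $m\ge1$.

The first lemma corresponds to \cite[Proposition~2.1(a)]{CDS}. Its proof is the classical martingale approximation (see \cite{Kut,AS}), arranged to cover both estimators at once.

\begin{lemma}\label{lem:point}
For all $b\in\Sigma$, $x\in\R$, $T>0$ and $m\ge1$,
\[
\|\hat F_T(x)-F_b(x)\|_m+\|\hat\rho_T(x)-\rho_b(x)\|_m\le c\left(\sqrt{m/T}+m/T\right).
\]
\end{lemma}

\begin{proof}
Since $b\cdot\sgn\le-\gamma+c\1_{[-A,A]}$, the formula for $\rho$ gives
\begin{equation}\label{eq:decay}
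\rho(z)\le c\,\rho(y)\,\e^{-2\gamma|z-y|}\qquad\text{whenever $y$ lies between $0$ and $z$.}
\end{equation}
Moreover, $\rho\ge\rho(0)\e^{-4\mathbf C}$ on $[0,1]$, so $\rho(0)\le\e^{4\mathbf C}$. Hence $\rho(z)\le c\e^{-2\gamma|z|}$. It follows that $\rho$ and $\rho'=2b\rho$ are bounded by $c$, and that $\|X_0\|_m\le cm$.

Let $h$ be either $\1_{(-\infty,x)}$ or $K_T(x-\cdot)$, and put $\bar h\coloneqq h-\int h\rho$. In the first case $|h|\le1$, and in the second $\int|h|=\int|K|$. In both cases, therefore, $|\int h\rho|\le c$ and $\int|\bar h(z)|\e^{-2\gamma|z-y|}\dd z\le c$ for all $y$. Define
\[
u(y)\coloneqq\frac2{\rho(y)}\int_{-\infty}^y\bar h\rho=-\frac2{\rho(y)}\int_y^\infty\bar h\rho .
\]
Applying \eqref{eq:decay} to the first expression if $y\le0$ and to the second if $y\ge0$, we get $|u|\le c$. The function $u$ is locally Lipschitz, with $\frac12u'+bu=\bar h$ almost everywhere. It\^o's formula for a primitive of $u$ thus yields
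\[
\int_0^T\bar h(X_s)\dd s=\int_{X_0}^{X_T}u(y)\dd y-\int_0^Tu(X_s)\dd W_s .
\]
By stationarity, the first term on the right has $L^m$ norm at most $cm$. The second has quadratic variation at most $cT$, hence $L^m$ norm at most $c\sqrt{mT}$. After division by $T$, only the bias remains to be bounded. It is zero for $\hat F$, and for $\hat\rho$ it is at most $\sup|\rho'|\,T^{-1/2}\int|zK(z)|\dd z$.
\end{proof}

Multiplying $\hat\xi_T$ by a positive constant does not change $\hat y_T$. The natural quantity to study is therefore the derivative of
\[
\Lambda\coloneqq\log\big(\hat\xi_T/\xi_b\big),
\]
which is a Lipschitz function on $J$.

\begin{proposition}\label{prop:Z}
There is a constant $c_1>0$ with the following property. For all $b\in\Sigma$ and $T>0$, there is a jointly measurable process $Z\ge0$ such that $|\Lambda'|\le Z$ almost everywhere on $J$ and
\[
\|Z(x)\|_m\le c_1\sqrt{m/T}\qquad\text{for all }x\in J,\ m\ge1.
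\]
\end{proposition}

\begin{proof}
On $[0,\zeta]$, let $D\coloneqq2\hat F/(\hat\rho\vee a)-2F/\rho$ and $S(x)\coloneqq\int_0^xD$, so that $\hat\xi=(\xi+S)\vee\frac{M_1}2$. As $\rho\ge a$, we have
\[
|D|\le\frac2a\qquad\text{and}\qquad|D|\le\frac2a|\hat F-F|+\frac2{a^2}|\hat\rho-\rho|.
\]
Use the first bound if $m>T$, and the second together with Lemma~\ref{lem:point} if $m\le T$. This gives $\|D(x)\|_m\le c\sqrt{m/T}$. By Minkowski's inequality, a bound of the same form holds for $S(x)$ and for
\[
Z(x)\coloneqq\frac2{M_1}|D(x)|+\frac4{aM_1^2}|S(x)|.
\]
On $J$ we have $0\le\xi'/\xi\le2/(aM_1)$. Where $\hat\xi>M_1/2$, it follows that $|\Lambda'|=|D-S\xi'/\xi|/\hat\xi\le Z$. Almost everywhere on the rest of $J$, we have $\hat\xi'=0$ and $|S|\ge M_1/2$, so again $|\Lambda'|=\xi'/\xi\le Z$.
\end{proof}

\subsection{Fast rates under the margin condition}\label{sec:margin}
We shall compare $\hat y_T$ with the nearest maximiser of $g/\xi_b$, so we need this maximiser to lie in $J$. This is used without comment in \cite{CDS}. Since \eqref{eq:G} does not obviously exclude ties beyond $\zeta$, a short proof is given in Appendix~\ref{app}.

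\begin{lemma}\label{lem:location}
For $b\in\Sigma$ and $g\in\cG$, we have $0<\Phi_b(g)\le M/M_1$, and every maximiser of $g/\xi_b$ lies in $J$.
\end{lemma}

\begin{theorem}[{cf.\ \cite[Theorem~2.3]{CDS}}]\label{thm:upper}
There is a constant $C_1\ge1$ such that, for all $T>0$, $\beta>0$, $p\ge1$ and all $\alpha\in(0,1)$ with $\alpha\le\beta$,
\begin{equation}\label{eq:main}
\sup_{b\in\Sigma}\sup_{g\in\cG_b(\beta)}\E_b\big[R_T^p\big]\le\left(\frac{C_1^2\,p}{(1-\alpha)T}\right)^{\frac p{2-2\alpha}}.
\end{equation}
In particular, for $\beta<1$ the expected simple regret is uniformly $\cO(T^{-1/(2-2\beta)})$. For $\beta\ge1$ and $T>\e C_1^2p$,
\begin{equation}\label{eq:exp}
\sup_{b\in\Sigma}\sup_{g\in\cG_b(\beta)}\E_b\big[R_T^p\big]\le\exp\left(-\frac T{2\e C_1^2}\right).
\end{equation}
\end{theorem}

\begin{proof}
Fix $b\in\Sigma$ and $g\in\cG_b(\beta)$. Write $f=g/\xi$, $\Phi=\Phi_b(g)$, and
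\[
B\coloneqq\frac M{M_1},\qquad L\coloneqq\frac\eta2\vee\frac\zeta{\Delta_0}.
\]
Let $x_*$ be a point of $\{x_1,\dots,x_n\}$ nearest to $\hat y$, and let $I$ be the interval between $\hat y$ and $x_*$. By Lemma~\ref{lem:location}, $I\subseteq J$.

\smallskip\noindent\emph{Two pathwise inequalities.}
Whenever $R>0$, we have
\begin{equation}\label{eq:length}
|I|\le LR^\alpha .
\end{equation}
Indeed, for $R\le\Delta_0$ this follows from Assumption~\ref{ass:margin} and $R^\beta\le R^\alpha$. For $R>\Delta_0$, it follows from $|I|\le\zeta$ and $R^\alpha\ge\Delta_0$.

Next, $\hat y$ maximises $g/\hat\xi=f\e^{-\Lambda}$ over $J$. Hence
$f(\hat y)\ge\Phi\,\e^{\Lambda(\hat y)-\Lambda(x_*)}\ge\Phi\big(1+\Lambda(\hat y)-\Lambda(x_*)\big)$, and so
\begin{equation}\label{eq:basic}
R\le\Phi\big(\Lambda(x_*)-\Lambda(\hat y)\big)\le\int_IBZ(x)\dd x .
\end{equation}

\smallskip\noindent\emph{The weighted H\"older step.}
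Define the deterministic quantities
\[
m\coloneqq\frac{p+\alpha}{1-\alpha},\qquad
\sigma\coloneqq Bc_1\sqrt{\frac mT},\qquad
r\coloneqq(L\sigma)^{\frac1{1-\alpha}},\qquad
\lambda(x)\coloneqq\sum_{i=1}^n\frac1{(|x-x_i|\vee Lr^\alpha)^2},
\]
and note that $\int_\R\lambda=4n/(Lr^\alpha)$. On the event $\{R>r\}$, inequality \eqref{eq:length} gives $|x-x_*|\vee Lr^\alpha\le LR^\alpha$ for all $x\in I$, and hence $\1_I\le(LR^\alpha)^2\lambda$. On this event, \eqref{eq:basic}, H\"older's inequality and \eqref{eq:length} therefore yield
\[
R^m\le|I|^{m-1}\int_I(BZ)^m\le(LR^\alpha)^{m+1}\int_J(BZ)^m\lambda .
\]
We chose $m$ so that $m-\alpha(m+1)=p$. Divide by $R^{\alpha(m+1)}$ and take expectations. By Tonelli's theorem and Proposition~\ref{prop:Z},
\[
\E_b\big[R^p\1_{\{R>r\}}\big]\le L^{m+1}\sigma^m\,\frac{4n}{Lr^\alpha}=4n\,r^{m(1-\alpha)-\alpha}=4n\,r^p .
\]
Thus $\E_b[R^p]\le(1+4n)(L\sigma)^{p/(1-\alpha)}$. Since $m\le2p/(1-\alpha)$ and $p/(1-\alpha)\ge1$, this proves \eqref{eq:main} with
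\[
C_1\coloneqq1\vee\big(\sqrt2\,(1+4n)LBc_1\big).
\]
For the remaining claims, take $\alpha=\beta$ if $\beta<1$, and $\alpha=1-\e C_1^2p/T$ if $\beta\ge1$.
\end{proof}

\begin{remark}
With $q=p/(1-\alpha)$, the bound stated in \cite[Theorem~2.3]{CDS} reads
\[
\inf_{0<\alpha<\beta\wedge1}C_1^qT^{-q/2}\big(q^{q/2}+q^qT^{-q/2}\big).
\]
The right-hand side of \eqref{eq:main} is the first of these two summands, and our $C_1$ does not depend on $T$, $p$, $\alpha$ or $\beta$. So the full statement is recovered.
\end{remark}

Bounds on the sample complexity follow at once.

\begin{corollary}\label{cor:pac}
Let $\ep\in(0,1)$ and $\delta\in(0,\e^{-1}]$. Then $\Pro_b(R_T\ge\ep)\le\delta$ for all $b\in\Sigma$ and $g\in\cG_b(\beta)$, provided that
\[
T\ge\frac{C_1^2\e^{2-2\beta}\log(1/\delta)}{(1-\beta)\,\ep^{2-2\beta}}\quad\text{if }\beta<1,
\qquad
T\ge2\e C_1^2\left(\log\frac1\ep+\log\frac1\delta\right)\quad\text{if }\beta\ge1.
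\]
\end{corollary}

\begin{proof}
Combine Markov's inequality with \eqref{eq:main} for $\alpha=\beta$ and $p=\log(1/\delta)$ in the first case, and with \eqref{eq:exp} for $p=1$ in the second.
\end{proof}

\section{A lower bound for the simple regret}\label{sec:lower}
The lower bound in \cite[Theorem~3.3]{CDS} is proved over a $T$-dependent enlargement of $\cG_b(\beta)$. The difficulty is to find one payoff that satisfies the margin condition for two different drifts. We keep the two-point method of \cite{CDS}, and also its idea of perturbing the drift on the negative half-line only. The enlargement becomes unnecessary if one takes the \emph{minimum} of two payoffs, each adapted to one of the drifts. The construction is carried out in Appendix~\ref{app}. We write $\Pro_b^T$ for the law of the observed path.

\begin{proposition}\label{prop:hyp}
Let $\beta\in(0,1)$, and let $b\in\Sigma$ satisfy $\Delta_0\,\xi_b(y_1)<M$. There are $c_2,c_3>0$ such that, for every large $T$, one can find $\bb\in\Sigma$ and $g\in\cG_b(\beta)\cap\cG_{\bb}(\beta)$ with the following properties:
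\begin{enumerate}
\item[\textup{(a)}] $\KL(\Pro_b^T,\Pro_{\bb}^T)\le c_2$;
\item[\textup{(b)}] every barrier $y>0$ has regret at least $c_3T^{-1/(2-2\beta)}$ under $b$ or under $\bb$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:lower}
Let $\beta\in(0,1)$ and $M>\Delta_0\inf_{b\in\Sigma}\xi_b(y_1)$. There are $c_2,c_3>0$ such that, for all large $T$,
\[
\inf_{\tilde y_T}\ \sup_{b\in\Sigma}\ \sup_{g\in\cG_b(\beta)}\Pro_b\left(\Phi_b(g)-\frac g{\xi_b}(\tilde y_T)\ge c_3T^{-\frac1{2-2\beta}}\right)\ge\frac{\e^{-c_2}}4 .
\]
The infimum is over all estimators with values in $(0,\infty)$, which may depend on $g$.
\end{theorem}

\begin{proof}
Take $b,\bb,g$ as in Proposition~\ref{prop:hyp}. Let $E$ be the event that the regret of $\tilde y_T$ under $b$ is at least $c_3T^{-1/(2-2\beta)}$. By (b), the regret under $\bb$ is at least that large on $E^{\mathsf c}$. The Bretagnolle--Huber inequality \cite[Theorem~14.2]{LS} states that $P(E)+Q(E^{\mathsf c})\ge\frac12\e^{-\KL(P,Q)}$ for probability measures $P,Q$. Together with (a), it gives the claim.
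\end{proof}

\begin{remark}
Our condition on $M$ differs from the parameter restrictions in \cite[Theorem~3.3]{CDS}. Some such condition is needed. The regret on $J$ never exceeds $2M/M_1$, so $\cG_b(\beta)$ is empty if $2M/M_1\le\Delta_0$ and $n\eta(2M/M_1)^\beta<\zeta-y_1$.
\end{remark}

\section{Concluding remarks}\label{sec:final}
Inequality \eqref{eq:basic} holds for any maximiser $x_*$ and does not use the margin condition. Enlarging $I$ to $J$ gives $\|R_T\|_p\le Bc_1\zeta\sqrt{p/T}$ for every $g\in\cG$, which recovers the general bound of \cite[Proposition~2.1(b)]{CDS}.

The only probabilistic input to the proof of Theorem~\ref{thm:upper} is Proposition~\ref{prop:Z}. The theorem therefore extends to any positive, absolutely continuous estimator of $\xi_b$ whose logarithmic derivative obeys the same pointwise error bound.

\appendix
\section{Remaining proofs}\label{app}
Both remaining proofs use one perturbation of the drift.

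\begin{lemma}\label{lem:perturb}
For each $b\in\Sigma$ there is a continuous, compactly supported $\psi\ge0$ such that, for $0<\ep\le1$, the drift $b_\ep\coloneqq b-\ep\psi$ belongs to $\Sigma$ and
\[
w_\ep\coloneqq\xi_{b_\ep}/\xi_b=1+\theta_\ep v\qquad\text{on }(0,\infty).
\]
Here $v$ is a positive $C^1$ function with $v'<0$ that does not depend on $\ep$, and $\theta_\ep/\ep$ stays between two positive constants.
\end{lemma}

\begin{proof}
Let $\psi(x)\coloneqq b(x)^+(1-|1+2x/A|)^+$. Then $b_\ep$ is locally Lipschitz, $|b_\ep|\le|b|$, and $b_\ep=b$ outside $(-A,0)$. So $b_\ep\in\Sigma$. Also $\psi\not\equiv0$, because $b(-A)\ge\gamma$. For $x>0$, the formula $\xi_b'(x)=2\int_{-\infty}^x\exp(-2\int_z^xb)\dd z$ shows that
\[
\xi_{b_\ep}'(x)=\xi_b'(x)\left(1+\frac{\theta_\ep}{F_b(x)}\right),\qquad
\theta_\ep\coloneqq\int_{-\infty}^0\rho_b(z)\left(\e^{2\ep\int_z^0\psi}-1\right)\dd z .
\]
The bounds on $\theta_\ep/\ep$ follow from $t\le\e^t-1\le t\e^t$. Integration gives $w_\ep=1+\theta_\ep v$ with $v(x)\coloneqq\xi_b(x)^{-1}\int_0^x\xi_b'/F_b$. This is a weighted average over $(0,x)$ of the strictly decreasing function $1/F_b$. Hence $v'=(\xi_b'/\xi_b)(1/F_b-v)<0$.
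\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:location}]
The payoff is nonpositive on $(0,y_1]$ and positive somewhere in $J$. By \eqref{eq:G}, therefore, $\Phi\coloneqq\Phi_b(g)=\max_Jg/\xi_b\in(0,M/M_1]$, and no maximiser lies below $y_1$. Suppose that $x>\zeta$ is a maximiser. Since $w_1$ is strictly decreasing,
\[
\frac g{\xi_{b_1}}(x)=\frac\Phi{w_1(x)}>\frac\Phi{w_1(\zeta)}\ge\sup_{0<z\le\zeta}\frac g{\xi_{b_1}}(z).
\]
This contradicts \eqref{eq:G} for the drift $b_1\in\Sigma$.
\end{proof}

The proof of Theorem~\ref{thm:upper} is now complete. What follows is needed only for the lower bound.

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $\ep\coloneqq T^{-1/2}$, $\bb\coloneqq b_\ep$ and $w\coloneqq w_\ep$.

\smallskip\noindent\emph{Construction of the payoff.}
Choose $k>(2/\eta)^{1/\beta}$ and $\phi_0\in(\Delta_0,M/\xi_b(y_1))$. Then choose $\ell>0$ so small that
\[
y_2\coloneqq y_1+2\ell\le\zeta,\qquad\phi_0\,\xi_b(y_2)\le M,\qquad k(2\ell)^{1/\beta}<\Delta_0 .
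\]
By Lemma~\ref{lem:perturb}, there is $c_4>0$, independent of $T$, with $w'\le-c_4\ep$ on $[y_1,y_2]$. Put
\begin{gather*}
s\coloneqq\frac{\Delta_0c_4}{3k},\qquad h\coloneqq(s\ep)^{\frac\beta{1-\beta}},\qquad t\coloneqq kh^{1/\beta}=ks\ep h,\\
z_0\coloneqq y_1+\ell,\qquad z_1\coloneqq z_0+h,\qquad\phi_1\coloneqq\frac{\phi_0-t}{w(z_1)} .
\end{gather*}
For large $T$ we have $h\le\ell/2$, $w(z_0)\le2$ and $\phi_1>\Delta_0$. Define $g\coloneqq\min\{g_0,g_1,g_2\}\vee(-M)$, where
\begin{gather*}
g_0(y)\coloneqq\big(\phi_0-k|y-z_0|^{1/\beta}\big)\xi_b(y),\qquad
g_1(y)\coloneqq\big(\phi_1-k|y-z_1|^{1/\beta}\big)\xi_{\bb}(y),\\
g_2(y)\coloneqq2M\big(1-|y-z_0|/\ell\big).
\end{gather*}
On $[y_1,y_2]$, we have $0<g_0\le M$ and $g_1>0$. Hence $\{g>0\}=(y_1,y_2)\subseteq J$, $|g|\le M$ and $g(0+)<0$. It follows that $g\in\cG$.

\smallskip\noindent\emph{Verification of the margin condition and of} (b).
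The choice of $\phi_1$ gives $g_1(z_1)=g_0(z_1)$, while
\[
\frac{g_1(z_0)}{\xi_b(z_0)}=\phi_0-t+\phi_1\big(w(z_0)-w(z_1)\big)-t\,w(z_0)\ge\phi_0+\Delta_0c_4\ep h-3t=\phi_0=\frac{g_0(z_0)}{\xi_b(z_0)} .
\]
Moreover, $g_2\ge M$ at $z_0$ and $z_1$. Thus $g(z_j)=g_j(z_j)$ for $j=0,1$.

Let $j=0$ refer to the drift $b$ and $j=1$ to $\bb$. Under drift $j$, the payoff per unit of time then attains its maximum $\phi_j$ at $z_j$. The regret of a barrier $y$ is at least $k|y-z_j|^{1/\beta}$ if $y\in(y_1,y_2)$, and it exceeds $\Delta_0$ otherwise. Since $k^{-\beta}<\eta/2$, Assumption~\ref{ass:margin} holds with $x_1=\dots=x_n=z_j$. So $g\in\cG_b(\beta)\cap\cG_{\bb}(\beta)$.

Every $y$ is at distance at least $h/2$ from $z_0$ or from $z_1$. Under the corresponding drift, its regret is at least
\[
k(h/2)^{1/\beta}=k\,2^{-1/\beta}s^{1/(1-\beta)}\,T^{-1/(2-2\beta)} .
\]

\smallskip\noindent\emph{Verification of} (a).
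The function $\log(\rho_b/\rho_{\bb})$ has derivative $2\ep\psi$. It vanishes somewhere, because both densities integrate to one. By Girsanov's theorem and stationarity,
\[
\KL(\Pro_b^T,\Pro_{\bb}^T)=\E_b\left[\log\frac{\rho_b}{\rho_{\bb}}(X_0)\right]+\frac{\ep^2T}2\,\E_b\big[\psi(X_0)^2\big]\le2\int\psi+\frac12\sup\psi^2\eqqcolon c_2 .\qedhere
\]
\end{proof}

\end{document}
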